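\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[Hartree-Fock equations with infinite mass]{The Hartree-Fock equations in modulation spaces: global solutions of infinite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hartree-Fock equations and their reduced version, with interaction $\pm|x|^{-\gamma}$ on $\R^d$. Under the assumptions of Bhimani, Grillakis and Okoudjou on $\gamma$ and on the dispersion, we prove large data global well-posedness in $M^{p,q}$ for all $p<2d/(d-\gamma)$ and $q\le\min\{2,p'\}$. The range of $p$ is optimal. For the Laplacian and $\gamma\le d/(2d+2)$ we determine all the pairs $(p,q)$ for which the equations are globally well-posed with a smooth flow: they are given by $(1-2/p)_++(1-2/q)_+<\gamma/d$.
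\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Description of the Problem}

\subsection{Motivation}
The Hartree-Fock equations govern $N$ fermions, each moving in the field created by the others. This field has a direct part, generated by the total density, and an exchange part. Dropping the exchange part gives the reduced equations, and for $N=1$ these are the Hartree equation. The classical global theory, which begins with Chadam and Glassey \cite{CG}, rests on the conservation of mass and energy.

Modulation spaces are preserved by the free Schr\"odinger flow, and many of them contain functions that decay too slowly, or are too rough, to have finite mass. For such data neither conservation law is available, and an attractive force might collect an infinite amount of mass in finite time. We show that, for the interactions considered below, this does not happen at any rate of $L^p$ decay that makes the direct potential finite.

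\subsection{Hartree-Fock equations}
Let $L=(-\Delta)^{\alpha/2}$, $K(x)=|x|^{-\gamma}$ and $\kappa\in\R\setminus\{0\}$. We study the system
\begin{equation}\label{HF}
i\partial_t\psi_k=L\psi_k-\kappa\sum_{l=1}^N\big(K*|\psi_l|^2\big)\psi_k+\sigma\kappa\sum_{l=1}^N\big(K*(\psi_k\overline{\psi_l})\big)\psi_l,\qquad \psi_k(0)=\psi_{0k},
\end{equation}
where $k=1,\dots,N$. The value $\sigma=1$ gives the Hartree-Fock equations and $\sigma=0$ the reduced ones. For $\mathbb C^N$-valued functions $u,v$, define the matrix
\[
\V(u,v)_{kl}=-\kappa\,\delta_{kl}\sum_{j=1}^NK*(u_j\overline{v_j})+\sigma\kappa\,K*(u_k\overline{v_l}).
\]
Then \eqref{HF} reads $i\partial_t\psi=L\psi+\V(\psi,\psi)\psi$, and $\V(\psi,\psi)$ is Hermitian at every point.

As in Bhimani, Grillakis and Okoudjou \cite{BGO}, we assume throughout that
\[
0<\gamma<\min\{\alpha,d/2\}
\]
and that we are in one of the following cases:
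\begin{itemize}
\item[(a)] $\alpha=2$ and $d\ge1$;
\item[(b)] $d\ge2$, $\frac{2d}{2d-1}<\alpha<2$, and the data are radial.
\end{itemize}
In case (b), every space of data or solutions is understood to be its radial subspace. It is convenient to measure exponents by
\[
\delta(p)=d\Big(1-\frac2p\Big),\qquad \delta_+(p)=\max\{\delta(p),0\}.
\]

Theorem 1.2 of \cite{BGO} gives global well-posedness in $M^{p,q}$ for $1\le p\le2$ and $1\le q\le\frac{2d}{d+\gamma}$, and in certain spaces $M^{p,1}_s$. All of these lie in $L^2$. Bhimani, Hajaiej and Haque \cite{BHH} extended this to $M^{p,q}\cap L^2$ for all $p,q$.

Large data of infinite mass have been treated for the Hartree equation by the splitting method of Bourgain \cite{Bo}, in the form developed in \cite{VV,CHKP}. The results are confined to exponents near $2$.
\begin{itemize}
\item Manna \cite{Ma} obtained global solutions for data in $M^{p,p'}(\R)$ with $p>2$ close to $2$. See Hyakuna \cite{Hy} for $L^p$ data with $p<2$ close to $2$.
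\item In case (b), Bhimani, Dhingra and Sohani \cite{BDS1} reached $M^{p,p'}$ with $0<\delta(p)<\gamma\frac{\alpha-\gamma}{4\alpha-\gamma}$.
\item For $\alpha=2$ and $d\le2$, Lu \cite{Lu} reached $M^{p,p'}$ with $0\le\delta(p)<\gamma\frac{2-\gamma}{6}$, and indicated similar results in higher dimensions.
\item For $\alpha=2$ and $d=1$, the paper \cite{BDS2} treats $M^{q',q}$ with $0\le\delta(q)<\gamma\frac{2-\gamma}{8+\gamma}$.
\end{itemize}
The papers \cite{BDS1,BDS2,Lu} allow $\gamma<\min\{\alpha,d\}$. For $p>2$ their solutions are obtained in a sum of two spaces rather than in the space of the data.

These results leave two questions. How slowly may the data of a global solution decay, and how rough may they be? We answer the first for every $\gamma$ as above, and both together when $\alpha=2$ and $\gamma\le\frac d{2d+2}$.

\begin{Definition}\label{def}
A \emph{solution in $X$} on an interval $I\ni0$ is a function $\psi\in C(I,X)^N$ such that $K*|\psi(t)|^2$ is bounded for almost every $t$, $\V(\psi,\psi)\in L^1_{loc}(I,M^{\infty,1})$, and Duhamel's formula for \eqref{HF} holds. We call \eqref{HF} \emph{globally well-posed in $X$} if every $\psi_0\in X^N$ has a unique solution on $\R$ and, for every $T$, the map $\psi_0\mapsto\psi\in C([-T,T],X)^N$ is real analytic, and Lipschitz on bounded sets.
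\end{Definition}

\begin{theorem}[Global well-posedness]\label{T1}
In both cases {\rm(a)} and {\rm(b)}, the system \eqref{HF} is globally well-posed in $M^{p,q}$ whenever
\[
1\le p<\frac{2d}{d-\gamma},\qquad 1\le q\le\min\{2,p'\}.
\]
For the same $p$, it is globally well-posed in $M^{p,1}_s$ for every $s\ge0$.
\end{theorem}

The condition on $p$ is $\delta(p)<\gamma$, so the factors multiplying $\gamma$ in \cite{BDS1,Lu} are replaced by $1$. The second theorem also admits data that are not locally square integrable.

\begin{theorem}[Global well-posedness for rough data]\label{T2}
Let $\alpha=2$, $0<\gamma\le\frac{d}{2d+2}$ and $1\le p,q\le\infty$. Then \eqref{HF} is globally well-posed in $M^{p,q}$ whenever
\begin{equation}\label{region}
\delta_+(p)+\delta_+(q)<\gamma .
\end{equation}
\end{theorem}

Both theorems are sharp, endpoints included. We exclude $\sigma=N=1$, since the nonlinearity then vanishes.

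\begin{theorem}[Ill-posedness]\label{T3}
Let $(\sigma,N)\ne(1,1)$ and $1\le p,q\le\infty$. Suppose that $p\ge\frac{2d}{d-\gamma}$, or that $\alpha=2$ and \eqref{region} fails. Then for no $T>0$ does the map $\psi_0\mapsto\psi(T)$, defined on Schwartz data, agree near the origin with a $C^3$ map from $(M^{p,q})^N$ to itself. In particular, \eqref{HF} is not globally well-posed in $M^{p,q}$ in the sense of Definition~\ref{def}.
\end{theorem}

For example, take the Coulomb interaction in $\R^3$, of either sign, with $\alpha=2$. The equations are globally well-posed in $M^{p,1}$, or in $M^{p,\min\{2,p'\}}$, exactly when $p<3$.

When $p\ge\frac{2d}{d-\gamma}$ there is also a more elementary obstruction. The function
\[
f(x)=\langle x\rangle^{-(d-\gamma)/2}\big(\log(2+|x|^2)\big)^{-1/2}
\]
belongs to $M^{p,1}$, and $K*|f|^2\equiv\infty$.

\begin{Remark}
Three questions are not settled here. For $\gamma>\frac d{2d+2}$ we do not determine the optimal range of $q$. We do not treat $d/2\le\gamma<\min\{\alpha,d\}$, a range which is empty for $d\ge4$. Finally, we keep the radial assumption of \cite{BGO} in case (b).
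\end{Remark}

The usual splitting method estimates the growth of the mass on many short time intervals and adds up the errors, and this is what keeps $p$ near $2$. We instead regard $\V(\psi,\psi)$ as a given Hermitian potential. The corresponding linear flow is unitary on $L^2$, however large the potential may be. We compare $\psi$ with a small solution $\chi$, and then split the datum of $\chi$ a second time, at a level equal to the unknown quantity $\sup_t\|\psi-\chi\|_{L^2}$. This bounds that quantity in a single step (Proposition~\ref{apriori}).

Splitting the data at an adjustable level to control an $L^2$ correction is familiar from the Navier-Stokes equations \cite{Ca,BSS}. We then recover the modulation regularity from the integrability in time of the potential, as in \cite{CM,BGO,BHH}.

Section~\ref{sp} collects the tools we need, and Section~\ref{te} contains the estimates for the nonlinearity. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{pm}, and Theorem~\ref{T3} in Section~\ref{ip}.

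\section{Preliminaries}\label{sp}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $d,N,\alpha,\gamma,\kappa$ and the exponents involved. We put $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|f\|_p=\|f\|_{L^p}$, $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $L^r_TB=L^r([0,T],B)$. The conjugate exponent of $p$ is $p'$. The same notation is used for the norms of scalar, vector and matrix valued functions. The free propagator is $S(t)=e^{-itL}$, and $Sf$ denotes the function $t\mapsto S(t)f$.

\subsection{Modulation spaces}
Let $\varphi(x)=e^{-|x|^2}$ and $\G f(x,\xi)=\int f(y)\varphi(y-x)e^{-iy\cdot\xi}dy$. Fix $\omega\in C_c^\infty([-1,1]^d)$ with $\sum_{n\in\Z^d}\omega(\cdot-n)=1$, and let $\square_n$ be the Fourier multiplier with symbol $\omega(\cdot-n)$. The modulation space $M^{p,q}_s$ is defined by the norm
\[
\|f\|_{M^{p,q}_s}=\big\|\langle\xi\rangle^s\|\G f(\cdot,\xi)\|_p\big\|_{L^q_\xi}\asymp\big\|\langle n\rangle^s\|\square_nf\|_p\big\|_{\ell^q_n},
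\]
and $M^{p,q}=M^{p,q}_0$. The following facts are standard \cite{Fe,Gr,To}.

\begin{Lemma}\label{basic}
Let all exponents lie in $[1,\infty]$.
\begin{enumerate}
\item The spaces $M^{p,q}$ increase with $p$ and $q$. Moreover $M^{2,2}=L^2$, and $M^{p,p'}\hookrightarrow L^p$ for $p\ge2$. Schwartz functions are dense in $M^{p,q}$ if $p,q<\infty$.
\item $\|Wf\|_{M^{p,q}}\lesssim\|W\|_{M^{\infty,1}}\|f\|_{M^{p,q}}$.
\item If $q_0,q_1<\infty$, then $[M^{p_0,q_0},M^{p_1,q_1}]_\theta=M^{p,q}$, where $\delta(p)=(1-\theta)\delta(p_0)+\theta\delta(p_1)$, and likewise for $q$.
\end{enumerate}
\end{Lemma}

Since $\varphi$ is radial, averaging over $O(d)$ is a bounded projection of $M^{p,q}$ onto its radial subspace.

Given $E=M^{p,q}$ with $p,q<\infty$, we write
\[
E_\tau=M^{p_\tau,q_\tau},\qquad \delta(p_\tau)=\tau\delta(p),\quad \delta(q_\tau)=\tau\delta(q),
\]
for those $\tau\ge0$ for which $p_\tau,q_\tau\in[1,\infty]$. Thus $E_0=L^2$ and $E_1=E$. The next lemma is a form of the splitting in \cite{CHKP}. We include a proof because we need one decomposition that works for all $\tau$.

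\begin{Lemma}\label{split}
Let $f\in E$ and $\lambda>0$. Then $f=f_1+f_2$, where
\[
\|f_1\|_2\lesssim\lambda\|f\|_E,\qquad \|f_2\|_{E_\tau}\lesssim\lambda^{1-\tau}\|f\|_E\quad\text{for every admissible }\tau\ge1 .
\]
If $f$ is radial, $f_1$ and $f_2$ can be chosen radial.
\end{Lemma}

\begin{proof}
Let $F_n=\square_nf$ and $c_n=\|F_n\|_p$, and normalize so that $\sum c_n^q=1$. Put $G_n=|F_n|^{p/2}c_n^{(q-p)/2}$. Here and below, functions are set to zero where $F_n=0$. The sequence
\[
|F_n|^\tau G_n^{1-\tau}=|F_n|^{p/p_\tau}c_n^{q/q_\tau-p/p_\tau}
\]
has norm $1$ in $\ell^{q_\tau}L^{p_\tau}$. In particular, $(G_n)$ has norm $1$ in $\ell^2L^2$.

Write $F_n=F_n'+F_n''$, where $F_n'$ is the restriction of $F_n$ to $\{|F_n|\le\lambda G_n\}$. Then $|F_n'|\le\lambda G_n$, and $|F_n''|\le\lambda^{1-\tau}|F_n|^\tau G_n^{1-\tau}$ for $\tau\ge1$. Let $\widetilde\square_n=\sum_{|j|_\infty\le2}\square_{n+j}$, so that $\widetilde\square_n\square_n=\square_n$. The map $(H_n)\mapsto\sum\widetilde\square_nH_n$ is bounded from $\ell^{q_\tau}L^{p_\tau}$ to $E_\tau$. We may therefore take $f_1=\sum\widetilde\square_nF_n'$ and $f_2=\sum\widetilde\square_nF_n''$. In the radial case, average both over $O(d)$.
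\end{proof}

\subsection{Estimates for the free propagator}

\begin{proposition}\label{free}
The following statements hold.
\begin{enumerate}
\item[(i)] {\rm(\cite{BGOR}, \cite[Section 2.3]{BGO})} $S(t)$ is bounded on every $M^{p,q}_s$, uniformly for $|t|\le1$. It is strongly continuous if $q<\infty$.
\item[(ii)] {\rm(\cite{KT,GW})} Let $2<\nu<\infty$, $2<r<\infty$ and $\frac\alpha\nu=d(\frac12-\frac1r)$. Then $\|Sf\|_{L^\nu_tL^r_x}\lesssim\|f\|_2$, with $f$ radial in case {\rm(b)}.
\item[(iii)] {\rm(\cite{FS}, extending \cite{FLLS})} Let $\alpha=2$, $1<\rho<\frac{d+1}{d-1}$ and $\frac2\nu=\frac d{\rho'}$. For mutually orthogonal $f_j\in L^2$,
\[
\Big\|\sum_j|Sf_j|^2\Big\|_{L^\nu_tL^\rho_x}\lesssim\big\|\,\|f_j\|_2^2\,\big\|_{\ell^{2\rho/(\rho+1)}_j}.
\]
\end{enumerate}
\end{proposition}

\section{Trilinear estimates}\label{te}

For $0<\beta<d$ and $R>0$, put
\[
[f]_\beta=\big\||\cdot|^{-\beta}*|f|^2\big\|_\infty^{1/2},\qquad m_R(f)=\sup_y\int_{B(y,R)}|f|^2 .
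\]
Then $[\cdot]_\beta$ is a norm, and
\begin{equation}\label{dyadic}
[f]_\beta^2\lesssim\sum_{R\in2^\Z}R^{-\beta}m_R(f).
\end{equation}

\begin{Lemma}\label{schur}
We have
\begin{align}
\|(K*|uv|)\,w\|_2&\le\|u\|_2\,[v]_\gamma\,[w]_\gamma,\label{s1}\\
\|(K*|uv|)\,w\|_2&\le\|u\|_2\,\|v\|_2\,[w]_{2\gamma},\label{s2}\\
\|K*F\|_{M^{\infty,1}}&\lesssim\big\|\langle\cdot\rangle^{-\gamma}*|F|\big\|_\infty+D(F),\label{s3}
\end{align}
where $D(F)=\sum_n\langle n\rangle^{\gamma-d}\|\square_nF\|_\infty$. Moreover,
\begin{equation}\label{s4}
\big\|\,\|\square_nF\|_\infty\big\|_{\ell^{\rho'}_n}\lesssim\|F\|_\rho,\qquad1\le\rho\le2 .
\end{equation}
\end{Lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $(K*|uv|)^2\le[v]_\gamma^2\,K*|u|^2$. Also
\[
\int(K*|u|^2)|w|^2=\int|u|^2(K*|w|^2)\le\|u\|_2^2[w]_\gamma^2 .
\]
This proves \eqref{s1}. Minkowski's inequality gives \eqref{s2}, because $\|K(\cdot-y)w\|_2\le[w]_{2\gamma}$.

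For \eqref{s3}, write $K=K_0+K_1$, where $\widehat{K_0}$ is $\widehat K$ times a smooth cutoff equal to $1$ near the origin. Then $|K_0|\lesssim\langle\cdot\rangle^{-\gamma}$, and $K_0*F$ has spectrum in a fixed ball, so its $M^{\infty,1}$ norm is controlled by its supremum. The function $\widehat{K_1}$ is a smooth symbol of order $\gamma-d$. Hence $\|\square_n(K_1*F)\|_\infty\lesssim\langle n\rangle^{\gamma-d}\|\square_nF\|_\infty$.

Finally, $\|\square_nF\|_\infty\lesssim\|\widehat F\|_{L^{\rho'}(n+[-1,1]^d)}$, and \eqref{s4} follows from the Hausdorff-Young inequality.
\end{proof}

The next result is needed only for Theorem~\ref{T2}. Its second step is a version of the usual $TT^*$ argument for kinetic transport; compare \cite{CP}.

\begin{proposition}\label{mass}
Let $\alpha=2$, $p,q\ge2$ and $a=\delta(p)+\delta(q)<\frac d{d+1}$. For every $b<\frac{2d}{d+1}-a$,
\[
\int_0^1m_R(S(t)f)\,dt\lesssim\|f\|_{M^{p,q}}^2\cdot\begin{cases}R^a&\text{if }R\ge1,\\ R^b&\text{if }R\le1.\end{cases}
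\]
\end{proposition}

\begin{proof}
By density we may assume that $f$ is a Schwartz function. It then suffices to bound the linear operator
\[
\Lambda f=\mathbf 1_{B(y(t),R)}\,S(t)f\in L^2([0,1]\times\R^d),
\]
uniformly over measurable paths $y(t)$.

\emph{Step 1: the space $M^{\infty,2}$.} Let $\varphi_t=S(t)\varphi$. By unitarity and Galilean invariance,
\[
|\G f(x-2t\xi,\xi)|=\big|\big\langle S(t)f,\,e^{i\xi\cdot(\cdot)}\varphi_t(\cdot-x)\big\rangle\big| .
\]
For $|t|\le1$ we have $|\varphi_t|\gtrsim1$ on the unit ball. Plancherel's theorem in $\xi$ therefore gives
\begin{equation}\label{husimi}
\int_{B(x,1)}|S(t)f|^2\lesssim\int|\G f(x-2t\xi,\xi)|^2\,d\xi .
\end{equation}
The right side is at most $\|f\|_{M^{\infty,2}}^2$. Hence $\|\Lambda f\|_{L^2}^2\lesssim\max\{1,R\}^d\|f\|^2_{M^{\infty,2}}$.

\emph{Step 2: $p=2$ and $R\ge1$.} Define
\[
H_R(x,\xi)=\big|\{t\in[0,1]:|x+2t\xi-y(t)|\le R\}\big|,\qquad Q=(q/2)'=d/\delta(q)>d+1 .
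\]
Integrate \eqref{husimi} over $x\in B(y(t),2R)$ and $t\in[0,1]$. This yields
\[
\|\Lambda f\|_{L^2}^2\lesssim\iint H_{2R}\,|\G f|^2\,dx\,d\xi\le\|H_{2R}\|_{L^Q_\xi L^\infty_x}\|f\|_{M^{2,q}}^2 .
\]
We claim that $\|H_{2R}\|_{L^Q_\xi L^\infty_x}\lesssim R^{d/Q}=R^{\delta(q)}$. This is clear if $Q=\infty$. Otherwise, after dividing $x$, $\xi$ and $y(t)$ by $2R$, we have to bound $\|H_1\|_{L^Q_\xi L^\infty_x}$ uniformly in the path. Since $H_1(x,\xi)\le H_2(x',\xi)$ for $|x-x'|\le1$, it is enough to bound $\|H_2\|_{L^Q(\R^{2d})}$.

Suppose that $H_2(x,\xi)>\lambda$, where $0<\lambda<1$. Consider the pairs $(t,t')\in[0,1]^2$ such that $|t-t'|>\lambda/4$ and
\[
|x+2t\xi-y(t)|\le2,\qquad|x+2t'\xi-y(t')|\le2 .
\]
They form a set of measure at least $\lambda^2/2$. On the other hand, for fixed $t\neq t'$ the two displayed conditions define a set of $(x,\xi)$ of measure $C|t-t'|^{-d}$. By Fubini's theorem,
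\[
|\{H_2>\lambda\}|\lesssim\lambda^{-2}\int_{\lambda/4}^1t^{-d}\,dt\lesssim\lambda^{-d-1}\log(8/\lambda).
\]
As $H_2\le1$ and $Q>d+1$, the claim follows.

\emph{Step 3: $p=2$ and $R\le1$.} Tile the frequency space by cubes $J$ of side $1/R$, and let $\widehat{f_J}=\mathbf 1_J\widehat f$. Choose a Schwartz function $\zeta$ with compact spectrum and with $|\zeta|\ge1$ on the unit ball. The spectra of the functions $\zeta((\cdot-y)/R)S(t)f_J$ have bounded overlap. Hence
\[
\int_{B(y,R)}|S(t)f|^2\lesssim\int\Big|\zeta\Big(\frac{x-y}R\Big)\Big|^2\sum_J|S(t)f_J|^2\,dx\lesssim R^{d/\rho'}\Big\|\sum_J|S(t)f_J|^2\Big\|_\rho .
\]
As $\rho$ increases to $\frac{d+1}{d-1}$, we have $\frac d{\rho'}\to\frac{2d}{d+1}$ and $\frac{2\rho}{\rho+1}\to\frac{d+1}d>\frac q2$. For $\rho$ close to this endpoint, Proposition~\ref{free}(iii), in which $\nu>1$, and H\"older's inequality give
\[
\|\Lambda f\|_{L^2}^2\lesssim R^{d/\rho'}\big\|\,\|f_J\|_2^2\,\big\|_{\ell^{q/2}}\lesssim R^{d/\rho'-\delta(q)}\|f\|_{M^{2,q}}^2 .
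\]
This completes the case $p=2$.

\emph{Step 4: interpolation.} Let $\theta=\delta(p)/d$, and define $\tilde q$ by $(1-\theta)\delta(\tilde q)=\delta(q)$. Since $\delta(q)<\frac d{d+1}-\delta(p)\le(1-\theta)\frac d{d+1}$, Steps 2 and 3 apply to $M^{2,\tilde q}$. We interpolate with Step 1, using $M^{p,q}=[M^{2,\tilde q},M^{\infty,2}]_\theta$. For $R\ge1$ the resulting exponent is $(1-\theta)\delta(\tilde q)+\theta d=a$. For $R\le1$ we obtain any exponent below
\[
(1-\theta)\Big(\frac{2d}{d+1}-\delta(\tilde q)\Big)=\frac{2d}{d+1}-\frac{2\delta(p)}{d+1}-\delta(q)\ge\frac{2d}{d+1}-a .\qedhere
\]
\end{proof}

From now on we work in one of two settings, which correspond to Theorems~\ref{T1} and~\ref{T2}.
\begin{itemize}
\item[(I)] We are in case (a) or (b), $E=M^{r,r'}$ with $0<\delta(r)<\gamma$, and $Y=E_2\cap M^{\infty,1}$. Note that $M^{\infty,1}=E_\tau$ for $\tau=d/\delta(r)>2$.
\item[(II)] We have $\alpha=2$ and $\gamma\le\frac d{2d+2}$, and $E=M^{p_0,q_0}$ with $p_0,q_0>2$ and $a_0:=\delta(p_0)+\delta(q_0)<\gamma$. Here $Y=E_2$.
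\end{itemize}
In both settings we put $Z=L^2+E$. In (II) this is just $E$.

\begin{proposition}\label{key}
In both settings there is $\epsilon>0$ such that, for $0<T\le1$,
\begin{align}
\|K*(Sf\,\overline{Sg})\|_{L^1_TM^{\infty,1}}&\lesssim T^\epsilon\|f\|_Z\|g\|_Z,\label{A}\\
\int_0^T[S(t)f]_{2\gamma}\,dt&\lesssim\|f\|_Y.\label{B}
\end{align}
\end{proposition}

\begin{proof}
\emph{Setting} (I). We have $E_2\hookrightarrow L^{r_2}$, where $\delta(r_2)=2\delta(r)<2\gamma<d$. The kernel $|x|^{-2\gamma}$ is integrable on the unit ball and belongs to $L^{(r_2/2)'}$ outside it. Thus $[f]_{2\gamma}\lesssim\|f\|_\infty+\|f\|_{r_2}\lesssim\|f\|_Y$, and \eqref{B} follows from Proposition~\ref{free}(i).

To prove \eqref{A} we use \eqref{s3}. Since $Z\hookrightarrow L^2+L^r$ and $\langle\cdot\rangle^{-\gamma}\in L^\infty\cap L^{(r/2)'}$, we have $\|\langle\cdot\rangle^{-\gamma}*|S(t)f|^2\|_\infty\lesssim\|f\|_Z^2$. By the Cauchy-Schwarz inequality, this controls the first term of \eqref{s3}.

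For the second term, Lemma~\ref{split} with $\lambda=1$ gives $f=f_1+f_2$ with $\|f_1\|_2+\|f_2\|_{M^{\infty,1}}\lesssim\|f\|_Z$, and similarly for $g$. By \eqref{s4} and H\"older's inequality,
\[
D(F)\lesssim\|F\|_\rho\qquad\text{whenever }\gamma<d/\rho'\le d/2 .
\]
Choose such a $\rho$ with $d/\rho'<\alpha$, and put $\nu=2\alpha\rho'/d>2$. Proposition~\ref{free}(ii) gives
\[
\int_0^TD(Sf_1\overline{Sg_1})\,dt\lesssim\int_0^T\|Sf_1\|_{2\rho}\|Sg_1\|_{2\rho}\,dt\lesssim T^{1-2/\nu}\|f_1\|_2\|g_1\|_2 .
\]
Taking $\rho=2$ instead, we get $D(Sf_1\overline{Sg_2})\lesssim\|Sf_1\|_2\|Sg_2\|_\infty\lesssim\|f\|_Z\|g\|_Z$. The other mixed term is treated in the same way. Finally, $D(Sf_2\overline{Sg_2})\lesssim\|Sf_2\overline{Sg_2}\|_{M^{\infty,1}}\lesssim\|f\|_Z\|g\|_Z$ by Lemma~\ref{basic}(2).

\emph{Setting} (II). Apply Proposition~\ref{mass} to $Y=E_2$, for which $a=2a_0<2\gamma\le\frac d{d+1}$. Since $\frac{2d}{d+1}-a>2\gamma$, we may take $b>2\gamma$. Summing in \eqref{dyadic} proves \eqref{B}.

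For \eqref{A}, fix $\tau>2$ with $\tau a_0<2\gamma$, and note that $E=[L^2,E_\tau]_{1/\tau}$. For $R\ge1$, the integral $\int_0^Tm_R(Sf)\,dt$ is at most $T\|f\|_2^2$. By Proposition~\ref{mass} it is also at most $CR^{\tau a_0}\|f\|_{E_\tau}^2$. Interpolating the operator $\Lambda$ as before, we bound it by $CT^{1-1/\tau}R^{a_0}\|f\|_E^2$. Now
\[
\big\|\langle\cdot\rangle^{-\gamma}*|uv|\big\|_\infty\lesssim\sum_{R\ge1\text{ dyadic}}R^{-\gamma}m_R(u)^{1/2}m_R(v)^{1/2},
\]
and $a_0<\gamma$. This controls the first term of \eqref{s3}.

For the second term, put $D_\mu(F)=\sum_{|n|\le\mu}\|\square_nF\|_\infty$, so that $D\lesssim\sum\mu^{\gamma-d}D_\mu$, where $\mu\ge1$ is dyadic. The kernel of $\square_n$ is a modulation of a fixed Schwartz function. Hence $\|\square_n(u\bar v)\|_\infty\lesssim m_1(u)^{1/2}m_1(v)^{1/2}$, and Proposition~\ref{mass} gives
\[
\int_0^TD_\mu(Sf\,\overline{Sg})\,dt\lesssim\mu^d\|f\|_{E_\tau}\|g\|_{E_\tau}.
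\]
Next define $\rho\le2$ by $d/\rho'=2\gamma$. By \eqref{s4} and Proposition~\ref{free}(ii) with $\nu=2/\gamma$,
\[
\int_0^TD_\mu(Sf\,\overline{Sg})\,dt\lesssim T^{1-\gamma}\mu^{d-2\gamma}\|f\|_2\|g\|_2 .
\]
We apply bilinear interpolation \cite[Theorem 4.4.1]{BL} to the map $(f,\bar g)\mapsto(\square_n(Sf\,\overline{Sg}))_{|n|\le\mu}$. This bounds the same integral by
\[
C\,T^{(1-\gamma)(1-1/\tau)}\mu^{d-2\gamma(1-1/\tau)}\|f\|_E\|g\|_E .
\]
Since $2(1-1/\tau)>1$, the sum over $\mu$ converges.
\end{proof}

Taking $f=g$ in \eqref{A} shows that $\|[Sf]_\gamma\|_{L^2_T}\lesssim\|f\|_Z$. In particular, $S(t)f$ is locally square integrable for almost every $t$, and the convolutions and products below have their pointwise meaning.

\section{Proofs of main results}\label{pm}

\subsection{Local well-posedness}
Let $0<T\le1$. Let $B$ be $Y$, $Z$, or a space $M^{p,q}$ with $q<\infty$. Denote by $\X_B=\X_B(T)$ the Banach space of functions
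\[
u(t)=S(t)f-i\int_0^tS(t-t')F(t')\,dt',\qquad\|u\|_{\X_B}=\|f\|_B+\|F\|_{L^1_TB}.
\]
It embeds in $C([0,T],B)$, uniformly in $T$. Such a $u$ is a superposition of $Sf$ and the truncated free solutions $\mathbf 1_{t>t'}S(t)S(-t')F(t')$. Proposition~\ref{key} and Minkowski's inequality therefore give
\begin{gather}
\|\V(u,v)\|_{L^1_TM^{\infty,1}}\lesssim T^\epsilon\|u\|_{\X_Z}\|v\|_{\X_Z},\label{tA}\\
\|[u]_\gamma\|_{L^2_T}\lesssim\|u\|_{\X_Z},\qquad\|[u]_{2\gamma}\|_{L^1_T}\lesssim\|u\|_{\X_Y}.\label{tB}
\end{gather}
Together with Lemma~\ref{basic}(2), this yields the trilinear estimate
\begin{equation}\label{tri}
\|\V(u,v)w\|_{L^1_TB}\lesssim T^\epsilon\|u\|_{\X_Z}\|v\|_{\X_Z}\|w\|_{\X_B}.
\end{equation}

\begin{Lemma}\label{linear}
Let $W\in L^1_TM^{\infty,1}$ be matrix valued, and radial in case {\rm(b)}. Let $f\in B$ and $F\in L^1_TB$. The problem
\[
i\partial_tu=Lu+Wu+F,\qquad u(0)=f
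\]
has a unique solution in $C([0,T],B)$. It does not depend on the choice of $B$, and
\[
\|u\|_{\X_B}\le C\exp\big(C\|W\|_{L^1_TM^{\infty,1}}\big)\big(\|f\|_B+\|F\|_{L^1_TB}\big).
\]
If $W$ is Hermitian and $B=L^2$, then $\|u(t)\|_2\le\|f\|_2+\|F\|_{L^1_TL^2}$.
\end{Lemma}

\begin{proof}
The function $S(-t)u$ solves a linear differential equation in $B$. By Lemma~\ref{basic}(2), its coefficient $S(-t)W(t)S(t)$ has operator norm at most $C\|W(t)\|_{M^{\infty,1}}$. The Picard series and Gronwall's inequality give existence, uniqueness and the bound. The terms of the series do not depend on $B$. In the Hermitian case, $\frac d{dt}\|u\|_2^2=2\operatorname{Im}\langle F,u\rangle$.
\end{proof}

We denote the solution with $F=0$ by $U_Wf$.

\begin{proposition}\label{local}
Suppose that $B\hookrightarrow Z$ and $\|\psi_0\|_B\le A$. Then \eqref{HF} has a solution in $B$ on $[0,T]$, where $T=\min\{1,cA^{-2/\epsilon}\}$, and $\|\psi\|_{\X_B}\le2A$. This solution is a Lipschitz and real analytic function of $\psi_0$. Solutions in $B$ are unique on any interval.
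\end{proposition}

\begin{proof}
By \eqref{tri}, the Duhamel map is a contraction on the ball of radius $2A$ in $\X_B(T)$. The map is polynomial, so its fixed point depends analytically on $\psi_0$. Any solution in the sense of Definition~\ref{def} has $\V(\psi,\psi)\psi\in L^1_{loc}B$, and so lies locally in $\X_B$. By \eqref{tri}, two solutions that agree at some time agree on a short interval starting at that time. Uniqueness follows.
\end{proof}

\subsection{Global well-posedness}
Let $\eta>0$ be small and $\|h\|_E\le\eta$. By Proposition~\ref{local} and \eqref{tA}, the solution $\chi$ of \eqref{HF} with datum $h$ exists on $[0,1]$. With $W_0=\V(\chi,\chi)$, it satisfies
\begin{equation}\label{small}
\|\chi\|_{\X_E}\le2\eta,\qquad\|W_0\|_{L^1([0,1],M^{\infty,1})}\le1 .
\end{equation}
The following bound takes the place of the conservation of mass.

\begin{proposition}\label{apriori}
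There is $\eta>0$ with the following property. Let $g\in L^2$, $\|h\|_E\le\eta$ and $T\le1$. If $\psi\in\X_Z(T)$ solves \eqref{HF} with datum $g+h$, then
\[
\sup_{0\le t\le T}\|\psi(t)-\chi(t)\|_2\le\max\{1,2\|g\|_2\}.
\]
\end{proposition}

\begin{proof}
Put $w=\psi-\chi$ and $W=\V(\psi,\psi)$.

\emph{Step 1: $w\in C([0,T],L^2)$.} Since $W-W_0=\V(w,\psi)+\V(\chi,w)$, we have
\begin{equation}\label{weq}
i\partial_tw=Lw+Ww+\V(w,\psi)\chi+\V(\chi,w)\chi,\qquad w(0)=g .
\end{equation}
With $\psi$ and $\chi$ regarded as given, this is a real-linear equation for $w$. By \eqref{s1}, the last three terms define an operator on $L^2$ of norm at most
\[
C\big(\|W(t)\|_\infty+[\psi(t)]_\gamma[\chi(t)]_\gamma+[\chi(t)]_\gamma^2\big).
\]
This is integrable in $t$, by \eqref{tA} and \eqref{tB}. In case (b) the operator preserves radial functions. Hence \eqref{weq} has a solution in $\X_{L^2}(T)\subset\X_Z(T)$. Applying \eqref{tri} on consecutive short intervals shows that \eqref{weq} has only one solution in $\X_Z(T)$. So this solution is $w$, and
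\[
m:=\max\Big\{1,\ \sup_{0\le t\le T}\|w(t)\|_2\Big\}<\infty .
\]

\emph{Step 2: splitting at the level $m$.} Apply Lemma~\ref{split} to $h$ with $\lambda=m$. Since $m\ge1$, we obtain $h=h_1+h_2$ with
\[
\|h_1\|_2\lesssim\eta m,\qquad\|h_2\|_E\lesssim\eta,\qquad\|h_2\|_Y\lesssim\eta/m .
\]
Let $v=U_{W_0}h_2$. By Lemma~\ref{linear}, \eqref{small} and \eqref{tB},
\[
\|[\chi]_\gamma\|_{L^2_T}+\|[v]_\gamma\|_{L^2_T}\lesssim\eta,\qquad\|[v]_{2\gamma}\|_{L^1_T}\lesssim\eta/m .
\]
We have the pointwise bound $|W-W_0|\lesssim K*|w|^2+K*(|w||\chi|)$. Using \eqref{s2} for the first term and \eqref{s1} for the second, we find
\begin{equation}\label{source}
\|(W-W_0)v\|_{L^1_TL^2}\lesssim m^2\cdot\frac\eta m+m\eta^2\lesssim\eta m .
\end{equation}

\emph{Step 3: unitarity.} By uniqueness for the linear problem, $\psi=U_W(g+h)$ and $\chi=U_{W_0}h$. Therefore
\[
w=U_W(g+h_1)-U_{W_0}h_1+z,\qquad z=U_Wh_2-v .
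\]
The function $z$ solves
\[
i\partial_tz=Lz+Wz+(W-W_0)v,\qquad z(0)=0 .
\]
Both $W$ and $W_0$ are Hermitian. The last assertion of Lemma~\ref{linear} and \eqref{source} give
\[
\|w(t)\|_2\le\|g\|_2+2\|h_1\|_2+\|(W-W_0)v\|_{L^1_TL^2}\le\|g\|_2+C\eta m .
\]
The constant $C$ does not depend on $g$, $\psi$ or $T$. Choose $\eta$ so that $C\eta\le1/2$. Then either $m=1$ or $m\le\|g\|_2+m/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{T1} and~\ref{T2}}]
Let $X=M^{p,q}$. For Theorem~\ref{T1} we use setting (I), with $\max\{p,2\}<r<\frac{2d}{d-\gamma}$. In this case $X\hookrightarrow L^2$ if $p\le2$, and $X\hookrightarrow M^{p,p'}$ if $p>2$. For Theorem~\ref{T2} we use setting (II), with $p_0>\max\{p,2\}$ and $q_0>\max\{q,2\}$; this is possible by \eqref{region}. In either case,
\[
X\hookrightarrow L^2+E_\theta\qquad\text{for some }0<\theta<1 .
\]
We apply Lemma~\ref{split} to the space $E_\theta$, with $\tau=1/\theta$. Taking $\lambda=1$ shows that $X\hookrightarrow Z$. Taking $\lambda$ large shows that every $\psi_0$ with $\|\psi_0\|_X\le A$ can be written as
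\[
\psi_0=g+h,\qquad\|g\|_2\le C(A),\quad\|h\|_E\le\eta .
\]

Let $\psi$ be the solution in $Z$ with datum $\psi_0$. By Proposition~\ref{apriori} and \eqref{small}, $\|\psi(t)\|_Z\le C(A)$ as long as $\psi$ exists and $t\le1$. A number of applications of Proposition~\ref{local} that depends only on $A$ therefore extends $\psi$ to $[0,1]$. By \eqref{tA}, the potential $W=\V(\psi,\psi)$ satisfies
\[
\|W\|_{L^1([0,1],M^{\infty,1})}\le C(A).
\]
Lemma~\ref{linear} with $B=X$ now shows that $\psi=U_W\psi_0\in\X_X(1)$, with norm at most $C(A)$.

We repeat this argument on $[1,2]$, $[2,3]$, and so on, and use the symmetry $\psi(t)\mapsto\overline{\psi(-t)}$ for negative times. This gives a global solution with $\sup_{|t|\le T}\|\psi(t)\|_X\le C(A,T)$. On bounded sets, the flow on $[-T,T]$ is thus a composition of boundedly many of the maps in Proposition~\ref{local}, with $B=X$. Hence it is real analytic and Lipschitz. Uniqueness is part of the same proposition.

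It remains to treat $M^{p,1}_s$. Let $\tilde p=\max\{p,2\}$. Since $K\in L^1+L^{(\tilde p/2)'}$, Young's and Bernstein's inequalities give $\|\square_n(K*F)\|_\infty\lesssim\|\square_nF\|_{\tilde p/2}$. Decompose $u,v,w$ with the operators $\square_n$, and use $\langle n_1-n_2+n_3\rangle^s\lesssim\sum_j\langle n_j\rangle^s$. It follows that $\|\V(u,v)w\|_{M^{p,1}_s}$ is bounded by a sum of three products, each with one factor measured in $M^{p,1}_s$ and the other two in $M^{p,1}$. This gives local well-posedness in $M^{p,1}_s$ by contraction. It also gives
\[
\|\V(\psi,\psi)\psi\|_{M^{p,1}_s}\lesssim\|\psi\|_{M^{p,1}}^2\|\psi\|_{M^{p,1}_s}.
\]
The $M^{p,1}$ norm has already been bounded, so Gronwall's inequality finishes the proof.
\end{proof}

\section{Ill-posedness}\label{ip}

We follow the usual approach of testing the cubic term of the flow. The failure of local well-posedness in the Wiener algebra, proved in \cite{CM}, is a related result.

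\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
Let $X=M^{p,q}$. By Theorem~\ref{T1} the flow is analytic on $L^2$. For a Schwartz function $f$, the solution with datum $\varepsilon f$ therefore satisfies
\[
S(-T)\psi(T)=\varepsilon f-i\varepsilon^3\mathcal A(f)+O(\varepsilon^4),\qquad\mathcal A(f)=\int_0^TS(-t)\big[\V(Sf,Sf)Sf\big]\,dt .
\]
Suppose that a $C^3$ extension exists. Then $\|\mathcal A(f)\|_X\lesssim\|f\|_X^3$. In this proof, constants may depend on $T$.

Fix a radial Schwartz function $g$ with compact spectrum and $\|g\|_2=1$. For a Schwartz function $h$, write $G=Sg$ and $H=Sh$, and define the nonnegative quadratic form
\[
\mathcal Q(h)=\int_0^T\!\!\iint K(x-y)\,\big|G(t,x)H(t,y)+(-1)^\sigma H(t,x)G(t,y)\big|^2\,dx\,dy\,dt .
\]
If $\sigma=1$, take $f=(g,h,0,\dots,0)$. Expanding the square shows that $\langle\mathcal A(f)_1,g\rangle=-\frac\kappa2\mathcal Q(h)$. If $\sigma=0$, take $f=(g+e^{i\vartheta}h,0,\dots,0)$. The average of $\langle\mathcal A(f)_1,g\rangle$ over $\vartheta$ is $-\frac\kappa2\mathcal Q(h)$ plus a constant independent of $h$. In both cases $\mathcal Q$ is bounded on the unit ball of $X$, that is,
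\begin{equation}\label{upper}
\mathcal Q(h)\lesssim\|h\|_X^2 .
\end{equation}

Next we bound $\mathcal Q$ from below. Suppose that $\|h\|_2=1$, that $|\langle g,h\rangle|\le\frac12$, and that $\||x|G(t)\|_2\le R$ and $\||x|H(t)\|_2\le R$ on $[0,T]$. The function $\Phi=G\otimes H+(-1)^\sigma H\otimes G$ satisfies
\[
\|\Phi\|_{L^2_{x,y}}^2=2+2(-1)^\sigma|\langle g,h\rangle|^2\ge\tfrac32,\qquad\big\||x-y|\Phi\big\|_{L^2_{x,y}}\le4R .
\]
Hence the integral of $|\Phi|^2$ over $\{|x-y|\le4R\}$ is at least $\frac12$, and
\begin{equation}\label{lower}
\mathcal Q(h)\gtrsim R^{-\gamma}.
\end{equation}
We shall verify the moment condition by means of the inequality
\[
\||x|S(t)h\|_2\lesssim\||x|h\|_2+|t|\,\big\||\xi|^{\alpha-1}\widehat h\big\|_2 .
\]

\emph{The case $p\ge p_*:=\frac{2d}{d-\gamma}$.} The functions $h_j=2^{-jd/2}g(2^{-j}\cdot)$ are radial. For $j\ge j_0$ they satisfy \eqref{lower} with $R\asymp2^j$. Consider $h=\sum_{j_0\le j\le n}\pm2^{j\gamma/2}h_j$. Its spectrum lies in a fixed ball, and
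\[
|h(x)|\lesssim\langle x\rangle^{-(d-\gamma)/2}\langle2^{-n}x\rangle^{-1}.
\]
Thus $\|h\|_X\lesssim\|h\|_{p_*}\lesssim n^{1/p_*}$ for every choice of signs. The average of $\mathcal Q(h)$ over the signs is $\sum2^{j\gamma}\mathcal Q(h_j)\gtrsim n-j_0$. Since $p_*>2$, this contradicts \eqref{upper} for large $n$.

\emph{The case where $\alpha=2$ and \eqref{region} fails.} For $j,n\in\Z^d$, let $g_{jn}(x)=e^{in\cdot x}g(x-j)$. Outside a finite set of indices, \eqref{lower} holds for $g_{jn}$ with $R\asymp1+|j|+|n|$. For finitely supported coefficients, the standard bound for Gabor sums \cite[Section 12.2]{Gr} gives
\[
\Big\|\sum\pm c_{jn}g_{jn}\Big\|_X\lesssim\|c\|_{\ell^q_n\ell^p_j}.
\]
Averaging \eqref{upper} over the signs, we obtain
\[
\sum_{j,n}|c_{jn}|^2(1+|j|+|n|)^{-\gamma}\lesssim\|c\|_{\ell^q_n\ell^p_j}^2 .
\]
By duality, $(1+|j|+|n|)^{-\gamma}$ belongs to $\ell^Q_n\ell^P_j$, where $P=d/\delta_+(p)$ and $Q=d/\delta_+(q)$. (If $p\le2$ or $q\le2$, keep only the terms in which the corresponding index is zero.) This forces $d/P+d/Q<\gamma$, which is \eqref{region}. We have reached a contradiction.

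Finally, a solution in $X$ with Schwartz datum solves a linear equation whose potential lies in $L^1_{loc}M^{\infty,1}$. By the argument of Lemma~\ref{linear} it is a solution in $L^2$, so it is the solution used above. Global well-posedness in $X$ would therefore provide a $C^3$ extension, which we have just excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} T. Barker, G. Seregin and V. \v Sver\'ak, \emph{On stability of weak Navier-Stokes solutions with large $L^{3,\infty}$ initial data}, Comm. Partial Differential Equations \textbf{43} (2018).

\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. \textbf{246} (2007).

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BDS1} D. G. Bhimani, D. Dhingra and V. K. Sohani, \emph{Fractional nonlinear Schr\"odinger and Hartree equations in modulation spaces}, arXiv:2412.19714.

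\bibitem{BDS2} D. G. Bhimani, D. Dhingra and V. K. Sohani, \emph{On 1D mass subcritical nonlinear Schr\"odinger and Hartree equations in modulation spaces $M^{p,p'}$ $(p<2)$}, arXiv:2504.13817.

\bibitem{BGO} D. G. Bhimani, M. Grillakis and K. A. Okoudjou, \emph{The Hartree-Fock equations in modulation spaces}, arXiv:1908.05862.

\bibitem{BHH} D. G. Bhimani, H. Hajaiej and S. Haque, \emph{On the mixed fractional Hartree and Hermite-Hartree equations in modulation and Fourier amalgam spaces}, arXiv:2302.10683.

\bibitem{Bo} J. Bourgain, \emph{Global solutions of nonlinear Schr\"odinger equations}, Amer. Math. Soc., 1999.

\bibitem{Ca} C. P. Calder\'on, \emph{Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. \textbf{318} (1990).

\bibitem{CM} R. Carles and L. Mouzaoui, \emph{On the Cauchy problem for the Hartree type equation in the Wiener algebra}, Proc. Amer. Math. Soc. \textbf{142} (2014).

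\bibitem{CP} F. Castella and B. Perthame, \emph{Estimations de Strichartz pour les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996).

\bibitem{CG} J. M. Chadam and R. T. Glassey, \emph{Global existence of solutions to the Cauchy problem for time-dependent Hartree equations}, J. Math. Phys. \textbf{16} (1975).

\bibitem{CHKP} L. Chaichenets, D. Hundertmark, P. Kunstmann and N. Pattakos, \emph{On the existence of global solutions of the one-dimensional cubic NLS for initial data in the modulation space $M_{p,q}(\R)$}, J. Differential Equations \textbf{263} (2017).

\bibitem{Fe} H. G. Feichtinger, \emph{Modulation spaces on locally compact Abelian groups}, Technical report, University of Vienna, 1983.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014).

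\bibitem{FS} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017).

\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, 2001.

\bibitem{GW} Z. Guo and Y. Wang, \emph{Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr\"odinger and wave equations}, J. Anal. Math. \textbf{124} (2014).

\bibitem{Hy} R. Hyakuna, \emph{Global solutions to the Hartree equation for large $L^p$-initial data}, Indiana Univ. Math. J. \textbf{68} (2019).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998).

\bibitem{Lu} Y. Lu, \emph{Global well-posedness for generalized fractional Hartree equations with rough initial data in all dimensions}, arXiv:2511.02327.

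\bibitem{Ma} R. Manna, \emph{On the existence of global solutions of the Hartree equation for initial data in the modulation space $M^{p,q}(\R)$}, J. Differential Equations \textbf{317} (2022).

\bibitem{To} J. Toft, \emph{Continuity properties for modulation spaces, with applications to pseudo-differential calculus. I}, J. Funct. Anal. \textbf{207} (2004).

\bibitem{VV} A. Vargas and L. Vega, \emph{Global wellposedness for 1D non-linear Schr\"odinger equation for data with an infinite $L^2$ norm}, J. Math. Pures Appl. \textbf{80} (2001).

\end{thebibliography}
\end{document}
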